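# SHARP LIMITS ON THE CONTROL OF GRAVITATIONAL MASS BY RADIATION AND INTERNAL STRESS

Claude

*Autonomous unpublished manuscript*

It has been claimed that extra-low frequency (ELF) radiation can reduce, cancel and reverse the weight of a body. We determine how much control general relativity allows. A body of radius $a$ hangs at distance $r_0$ from a spherical source. It may contain any matter and any radiation obeying the dominant energy condition. For a small body in a weak field we prove that the ratio of gravitational to inertial mass lies between $1-\kappa a^2/r_0^2$ and $1+3a^2/r_0^2$, with $\kappa=1.7685\ldots$, and that neither constant can be improved. We also obtain optimal bounds in strong fields, and an exact formula which keeps the weight positive even for very large bodies. The reported ELF effect exceeds the limit by thirteen orders of magnitude.

## Introduction

A balance measures the passive *gravitational mass* $m_g$ of a body, while its resistance to acceleration measures the *inertial mass* $m_i$. De Aquino¹ proposed that absorbed radiation lowers $m_g/m_i$, most strongly at low frequency. He reported that a 34.85 kg device, "System-G", lost up to 29.05 kg when driven at 60 Hz. Later experiments of other kinds found no anomaly. Free fall is universal to a few parts in $10^{15}$ for titanium and platinum,² and steady electromagnetic fields give no anomalous force at the nanonewton level.³

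In general relativity, $m_g=m_i$ for a composite body, confined radiation included, provided that tides are neglected.⁴⁻⁶ In a curved field the equality fails. Dixon's theory⁷ gives a force depending on a quadrupole moment, to which both mass and stress contribute.⁸ Wisdom⁹ proposed steering by internal motion, and Harte¹⁰ classified the forces obtainable from an adjustable quadrupole. The work closest to ours is by Takeuchi,¹¹ who constructed stressed frames that feel a small lift. He noted that energy conditions must limit this lift, but did not find the limit.

Here we find it. For a body within distance $a$ of its centre of mass,

$$1-\kappa\,\frac{a^2}{r_0^2}\;\le\;\frac{m_g}{m_i}\;\le\;1+3\,\frac{a^2}{r_0^2} \tag{1}$$

to leading order in size and field strength. The constant is defined by

$$\kappa=\tfrac94x=1.7685\ldots,\qquad x\,(4-\ln x)=\tfrac{10}{3},\qquad 0<x<1 . \tag{2}$$

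The root is unique, since $x(4-\ln x)$ increases from 0 to 4 on this interval. In terms of the second moment $I$ of the inertial mass about its centre,

$$-\frac52\,\frac{I}{r_0^2}\;\le\;m_g-m_i\;\le\;3\,\frac{I}{r_0^2}. \tag{3}$$

All four constants are optimal. In Newtonian gravity both lower constants would be $3/2$ and both upper constants would be $3$. Thus stress enlarges the greatest possible loss of weight, but not the greatest possible gain.

We test momentum conservation against nearly rigid displacements, as in Refs. 7 and 10. We then match each displacement with an optimal structure, an idea taken from Michell's theory of frames.¹² To our knowledge the displacements, the optimal bodies and the resulting bounds are new. No experiment is reported.

## Theoretical

We put $G=c=1$ and use the Schwarzschild metric

$$ds^2=-N^2dt^2+d\ell^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad N^2=1-\frac{2M}{r},$$

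for which $dr/d\ell=N$ and $dN/d\ell=M/r^2$. The system being weighed has these properties:

- It is a test body of compact spatial support.
- Its energy density $\rho$, momentum density $J$ and stress $S$ are measured by static observers, with pressure positive. They include all matter and fields, so no division of momentum between field and medium is needed.
- Any time dependence is allowed, as are thin strings and membranes.
- It exchanges force and power with the outside only at a fixed hook $p$ on the axis $\theta=0$.
- It obeys the dominant energy condition.¹³ Hence $|J|\le\rho$, and each principal stress lies in $[-\rho,\rho]$.

For a symmetric tensor $e$, let $\|e\|$ be the sum of the absolute values of its eigenvalues. The last property gives

$$|S:e|\le\rho\,\|e\|. \tag{4}$$

The conservation laws are

$$\partial_t(N\rho)+\operatorname{div}(N^2J)=\mathcal P\,\delta_p,\qquad \partial_tJ+\operatorname{div}(NS)+\rho\nabla N=F\,\delta_p , \tag{5}$$

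where $\mathcal P$ and $F$ are the power and force at the hook, redshifted to infinity. The *weight* $W$ is the upward component of $F$.

Let $\xi$ be a time-independent $C^1$ vector field equal to the upward unit vector at $p$. Write $e[\xi]$ for its symmetrized covariant derivative. Integration of the second law against $\xi$ gives

$$W=\int\big(\rho\,\xi\cdot\nabla N-N\,S:e[\xi]\big)\,dV+\frac{d}{dt}\int J\cdot\xi\,dV. \tag{6}$$

In a uniformly accelerated frame in flat spacetime, $N=1+gz$, the same identity with $\xi=\partial_z$ gives $W=g\int\rho\,dV$ for a stationary body.⁴ So $\int\rho\,dV$ is the inertial mass.

**An exact formula.** Fix $r_0>3M$ and put

$$\mu=\frac M{r_0},\qquad N_0=N(r_0),\qquad k=\sqrt{1-3\mu}.$$

Define

$$h=\frac Nr-\frac{N_0}{r_0}+\frac{k^2(N-N_0)}{M}=-\frac{(N-N_0)^2(N+2N_0)}{2M}, \tag{7}$$

$$D=\cos k\theta-\cot\theta\,\frac{\sin k\theta}{k}=\frac{3\mu}{\sin\theta}\int_0^\theta\sin\vartheta\,\frac{\sin k\vartheta}{k}\,d\vartheta . \tag{8}$$

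The second form of $h$ uses $1/r=(1-N^2)/2M$ and $2k^2=3N_0^2-1$. The second form of $D$ follows by differentiating $D\sin\theta$. Our displacement is

$$X=\cos k\theta\;\partial_\ell+\beta\,\partial_\theta,\qquad \beta=\frac{\sin k\theta}{k}\Big(h-\frac Nr\Big).$$

It is smooth for $\theta<\pi$ and equals $\partial_\ell$ on the axis.

**Theorem 1.** *For a body in $\theta<\pi$, at every time,*

$$W=\int\Big\{\rho\frac{M}{r^2}\cos k\theta-N\,(e_\theta S_{\theta\theta}+e_\varphi S_{\varphi\varphi})\Big\}dV+\frac d{dt}\int J\cdot X\,dV, \tag{9}$$

*where the components are orthonormal and*

$$e_\theta=h\cos k\theta,\qquad e_\varphi=\frac NrD+h\,(\cos k\theta-D).$$

*If the body has bounded energy and stays in the region $\theta\le30^\circ$, $|r-r_0|\le r_0/3$, its long-time mean weight is at least $0.4$ times the mean of $\int\rho Mr^{-2}dV$.*

*Proof.* We have $X\cdot\nabla N=Mr^{-2}\cos k\theta$ and $\partial_\ell\beta=kr^{-2}\sin k\theta$. Therefore

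$$e_{\ell\ell}=0,\qquad 2e_{\ell\theta}=-\frac{k\sin k\theta}{r}+r\,\partial_\ell\beta=0,$$

$$e_{\theta\theta}=\frac Nr\cos k\theta+\partial_\theta\beta=e_\theta,\qquad e_{\varphi\varphi}=\frac Nr\cos k\theta+\beta\cot\theta=e_\varphi .$$

The remaining components vanish by symmetry, and Eq. (6) gives Eq. (9).

Put $\delta=(r-r_0)/r_0$. Since $N-N_0=2M\delta/[r(N+N_0)]$, Eq. (7) gives $h\le0$ and $N|h|\le2M\delta^2/r^2$. For $\theta\le\pi/2$, Eq. (8) gives $0\le D\le\cos k\theta$ and $D\le\mu\theta^3/\sin\theta$.

If $e_\varphi\ge0$, then $\|e\|=(N/r+|h|)D$. Otherwise $\|e\|\le2|h|$. In the stated region it follows that

$$N\|e\|\le\frac M{r^2}\max\Big\{4\delta^2,\;(1+\delta+\delta^2)\frac{\theta^3}{\sin\theta}\Big\}\le\frac49\,\frac M{r^2}.$$

Now use Eq. (4) and $\cos k\theta-4/9\ge\sqrt3/2-4/9>0.4$. The last term of Eq. (9) is the derivative of a bounded quantity, so its mean is zero. ∎

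**Weighing in a finite time.** A balance also registers the acceleration of the centre of mass. To remove it, put

$$Z=\cos k\theta\int_{r_0}^r\frac{dr'}{N^3}-\frac{r_0(1-\cos k\theta)}{k^2N_0}+\text{const},\qquad \Pi(t)=\int N\rho Z\,dV,$$

with $Z(p)=0$. For $M=0$, $Z$ is the height above the hook and $\ddot\Pi$ is the usual inertial reaction. Equation (5) gives $\dot\Pi=\int N^2J\cdot\nabla Z\,dV$, even when power enters through the hook.

A bar will denote the time average over $|t|\le\tau$ with weight $(\tau-|t|)/\tau^2$. Let $o$ be the point of the axis level with the centre of mass. That is, $\int\bar\rho z\,dV=0$ in cylindrical normal coordinates $(s,\varphi,z)$ centred at $o$. From now on $r_0$ is the radial coordinate of $o$, and we define

$$m_i=\int\bar\rho\,dV,\qquad m_g=\frac{r_0^2}{M}\,\overline{W-\ddot\Pi},\qquad I=\int\bar\rho\,(s^2+z^2)\,dV .$$

Thus $m_g$ is the point mass which, hung at $o$, would give the same corrected reading. The correction is $[\Pi(\tau)-2\Pi(0)+\Pi(-\tau)]/\tau^2$. It vanishes for a stationary body, and for a periodic one when $\tau$ is a whole number of periods.

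We assume that the body and hook stay within distance $a\le r_0/10$ of $o$, and that $\int\rho\,dV\le2m_i$ during the weighing. Put

$$\epsilon=\frac a{r_0}+\frac a\tau,\qquad A=3-7\mu .$$

For stationary bodies we may take $\tau=\infty$.

**Lemma 1.** *Let $Y$ be a $C^1$ vector field on this ball, vanishing on the axis, with $|Y|+a|\partial Y|=O(a^3)$. In the frame $(s,\varphi,z)$ put*

$$E_Y=\operatorname{diag}\big(-\tfrac32z^2,\;s^2-\tfrac32z^2,\;0\big)+\operatorname{sym}\partial Y,$$

*where the derivative is Euclidean. Then, uniformly for $0<\mu<1/3$,*

$$r_0^2(m_g-m_i)=\int\Big[A\big(z^2-\tfrac12s^2\big)\bar\rho-N_0^2\,\bar S:E_Y\Big]dV+O(m_ia^2\epsilon). \tag{10}$$

*Proof.* Take $\xi=X+MN_0r_0^{-4}Y$ in Eq. (6), subtract $\ddot\Pi$, average, and multiply by $r_0^4/M$.

The field $X$ contributes $f=r_0^4r^{-2}\cos k\theta$ to the coefficient of $\bar\rho$. At $o$, the vertical and horizontal eigenvalues of the Hessian of $f$ are

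$$\partial_\ell^2f=6N_0^2-2\mu=2A,\qquad \frac{\partial_\theta^2f}{r^2}+\frac Nr\partial_\ell f=-k^2-2N_0^2=-A .$$

Hence $f=r_0^2-2N_0r_0z+A(z^2-s^2/2)+O(a^3/r_0)$. The linear term integrates to zero.

Equations (7) and (8) give

$$h=-\frac{3N_0Mz^2}{2r_0^4}+O\Big(\frac{Ma^3}{r_0^5}\Big),\qquad D=\frac{Ms^2}{r_0^3}+O\Big(\frac{Ma^3}{r_0^4}\Big).$$

The spherical and cylindrical frames differ by $O(a/r_0)$. So $(r_0^4/M)Ne[\xi]=N_0^2E_Y+O(a^3/r_0)$. The term $Y\cdot\nabla N$ is also $O(a^3/r_0)$.

There remains the time derivative of $\int J\cdot(\xi-N^2\nabla Z)\,dV$. The radial component of $X-N^2\nabla Z$ vanishes. Using $d(r/N)/dr=(1-3M/r)/N^3$, we find that its angular component is

$$\frac{\sin k\theta}{k}\Big[rh+\frac{3MN^2}{r}\int_{r_0}^r\Big(\frac1{r'}-\frac1{r_0}\Big)\frac{dr'}{N^3}\Big]=O\Big(\frac{Ma^3}{r_0^4}\Big).$$

The $Y$ part of $\xi$ has the same order. One integration by parts in time, with $|J|\le\rho$, bounds the contribution by $O(m_ia^3/\tau)$.

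In units $r_0=1$, the metric, $f$, $h/M$ and $D/M$ are smooth on the ball for $0\le\mu\le1/3$. This gives the uniformity. ∎

**Exact suspended discs.** To prove optimality we need exact solutions of Eq. (5).

Let $T_0>0$ be continuous and piecewise $C^1$ on $[0,1]$, and constant near 0. Put $H_0=-sT_0'$. With $\delta_1$ the unit mass at $s=1$, define

$$dm=\max(T_0,|H_0|)\,ds+T_0(1)\,\delta_1,\qquad d\eta=H_0\,ds+T_0(1)\,\delta_1 .$$

**Lemma 2.** *There are static bodies with all the listed properties for which, as $a/r_0\to0$,*

$$\frac{r_0^2}{a^2}\Big(1-\frac{m_g}{m_i}\Big)\to\frac{\frac A2\int s^2dm+N_0^2\int s^2d\eta}{\int dm},\qquad \frac{I}{m_ia^2}\to\frac{\int s^2dm}{\int dm}. \tag{11}$$

*Proof.* Rotate about the axis a meridian curve with arc length $l$ and outward unit tangent $\mathbf t$. Per unit of $dl\,d\varphi/2\pi$, give this membrane

$$NS=-T\,\mathbf t\otimes\mathbf t+H\,\hat\varphi\otimes\hat\varphi,\qquad N\rho=\max(T,|H|),\qquad J=0 .$$

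At its outer edge put a ring with $NS_{\varphi\varphi}=N\rho=aT_0(1)$ per unit of $d\varphi/2\pi$. The dominant energy condition holds.

Let $\varpi=r\sin\theta$ and $\mathbf P=T\mathbf t$. Away from the axis, Eq. (5) is equivalent to

$$\nabla_{\mathbf t}\mathbf P=\max(|\mathbf P|,|H|)\,\nabla\ln N-H\,\nabla\ln\varpi,\qquad \mathbf t=\mathbf P/|\mathbf P|,$$

with $\mathbf P=aT_0(1)\nabla\ln(\varpi/N)$ at the ring.

Place the ring at $l=a$, at horizontal distance $a$ from the axis point $r=r_0$. Prescribe $H=H_0(l/a)$, extended by zero to $l<0$, and integrate inward.

Measure lengths in units of $a$. As $a/r_0\to0$, the system tends to $\mathbf P'=-(H_0/s)\hat s$. Its solution is the flat disc $\mathbf P=T_0\hat s$. Near this solution the system is Lipschitz in the unknowns, because $T_0>0$ and $H_0$ vanishes near the axis.

By continuous dependence, the exact solution converges to the flat one and meets the axis transversally. We put the hook at that point. The centre of mass tends to the centre of the disc, and the radius is $a(1+o(1))$. Lemma 1 with $Y=0$ now gives Eq. (11). ∎

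## Results and Discussion

**Theorem 2.** *For every $r_0>3M$, up to errors $O(m_ia^2\epsilon/r_0^2)$,*

$$-\frac{5-11\mu}{2}\,\frac I{r_0^2}\;\le\;m_g-m_i\;\le\;(3-7\mu)\,\frac I{r_0^2}. \tag{12}$$

*Both coefficients are optimal for each $\mu$.*

*Proof.* Write $q=A(z^2-s^2/2)$ and $B=A/2+N_0^2=(5-11\mu)/2$. Note that $A>0$ and $B>2/3$.

For $Y=0$ we have $\|E_Y\|=\max(s^2,\,3z^2-s^2)$. Hence

$$q-N_0^2\|E_Y\|=\min\Big\{Az^2-Bs^2,\;-\mu z^2-\tfrac{1-3\mu}{2}s^2\Big\}\ge-B(s^2+z^2).$$

For $Y=\tfrac32(sz^2\hat s-s^2z\,\hat z)$ we have $E_Y=\operatorname{diag}(0,\,s^2,\,-\tfrac32s^2)$. Hence

$$q+N_0^2\|E_Y\|=Az^2+\big(1-\tfrac32\mu\big)s^2\le A(s^2+z^2).$$

Equations (4) and (10) give both bounds.

To approach the lower bound, take $T_0=\min(s^{-3},b^{-3})$ in Lemma 2, with $0<b<1$. Then

$$\int s^2d\eta=1+3\ln(1/b),\qquad\int s^2dm=\tfrac43+3\ln(1/b).$$

Letting first $a/r_0\to0$ and then $b\to0$ gives $r_0^2(m_i-m_g)/I\to B$.

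To approach the upper bound, put equal point masses at $z=\pm a$, with the hook at the upper one. Join them by a string whose energy per unit length and tension both equal the local weight of the lower mass. This solves Eq. (5) exactly. Since $E_Y$ has no $zz$ component for $Y=0$, Eq. (10) gives $r_0^2(m_g-m_i)/I\to A$. ∎

Setting $\mu\to0$ gives Eq. (3). The discs just used keep most of their mass near the centre, so they are not the lightest bodies of given radius. That problem has a different solution.

**Theorem 3.** *With $\kappa$ given by Eq. (2),*

$$-\kappa-O(\mu+\epsilon)\;\le\;\frac{r_0^2}{a^2}\Big(\frac{m_g}{m_i}-1\Big)\;\le\;3+O(\epsilon).$$

*Static bodies approach both $-\kappa$ and $3$ as $\mu$ and $a/r_0$ tend to zero.*

*Proof.* The upper bound follows from Theorem 2 and $I\le m_ia^2$. The pair of masses above approaches it.

For the lower bound use units $a=1$. Take $Y=(sv-s^3)\hat s$, where

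$$v(s)=\begin{cases}-\tfrac12\kappa+\tfrac98s^2,& s^2\le x,\\[3pt] -\tfrac12\kappa\ln(s^2/x)+\tfrac94(s^2-x),& x\le s^2\le1.\end{cases}$$

Because $\kappa=9x/4$, the function $v$ is $C^1$ and increasing, and it vanishes at $s^2=x$. We obtain

$$E_Y=\operatorname{diag}\big(w-\tfrac32z^2,\;v-\tfrac32z^2,\;0\big),\qquad w=v+sv'-3s^2 .$$

In the inner zone, $v\le0$ and $w=-\kappa/2+3s^2/8<0$. In the outer zone, $v\ge0$ and $w=v-\kappa+3s^2/2$ increases to

$$w(1)=\tfrac{15}4-\tfrac98\,x(4-\ln x)=0,$$

so $w\le0$ there too. In both zones, therefore, $|v|+|w|=\kappa-\tfrac32s^2$. It follows that

$$\|E_Y\|\le\kappa+3\big(z^2-\tfrac12s^2\big).$$

Thus $q-N_0^2\|E_Y\|\ge-\kappa-O(\mu)$ throughout the ball. Equations (4) and (10) give the lower bound.

For optimality take $T_0=s/x$ for $s^2\le x$ and $T_0=1/s$ for $s^2\ge x$. To apply Lemma 2, replace $T_0$ by the constant $b/x$ on $[0,b]$, and afterwards let $b\to0$. In the limit $H_0=-T_0$ in the inner zone and $H_0=T_0$ in the outer zone. Hence

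$$\int dm=\frac{3-\ln x}{2},\qquad\int s^2dm=\frac32-\frac x4,\qquad\int s^2d\eta=\frac32-\frac{3x}4 .$$

Equation (2) gives $3-\ln x=(\tfrac{10}3-x)/x$. As $\mu\to0$, the first ratio in Eq. (11) becomes

$$\frac{\tfrac98\,(\tfrac{10}{3}-x)}{(\tfrac{10}3-x)/2x}=\frac{9x}4=\kappa .\qquad∎$$

The limiting lightest body is a horizontal disc with three parts. Its centre, out to $\sqrt x\,a\approx0.887a$, is a membrane in isotropic tension. Around this lies an annulus in radial tension and hoop compression. Its rim has hoop pressure equal to its energy density, which is the stress of light circulating in both directions. Optimality refers to conserved stress tensors obeying the energy condition. We claim neither stability nor a realization with known materials.

**Other sources.** Nearby masses spoil spherical symmetry, so we also treat an arbitrary static potential $\Phi$, to first order in $\Phi$ and at quadrupole order.

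Here $N=1+\Phi$ and the spatial metric is $(1-2\Phi)\delta_{ij}$. Equation (6) with $\xi=\partial_z$ gives the known mean weight⁵ $\int(\rho+\operatorname{tr}S)\,\partial_z\Phi\,dV$. At this order the mean stress is divergence-free in flat space.

Testing $\operatorname{div}S=0$ against the fields $\mathbf x$ and $2x_j\mathbf x-|\mathbf x|^2\hat x_j$ gives $\int\operatorname{tr}S=\int x_j\operatorname{tr}S=0$. The leading correction to the point-mass weight is therefore

$$\Delta W=\int(\rho+\operatorname{tr}S)\sum_jq_jx_j^2\,dV .$$

The sum is the quadratic Taylor term of $\partial_z\Phi$ at the centre of mass, in principal axes. We order $q_1\ge q_2\ge q_3$, and in vacuum $\sum q_j=0$.

**Theorem 4.** *In every such field,*

$$\Delta W\le\big(q_1+\tfrac23\max(q_2,0)\big)I\le\tfrac53\,q_1I .$$

*The lower bound follows by reversing the signs of the $q_j$ and reordering them. Stress thus enlarges the Newtonian extreme $q_1I$ by at most the factor $5/3$, and this factor is optimal.*

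*Proof.* Put $I_j=\int\rho x_j^2$ and $K_{ij}=\int S_{ii}x_j^2$, without summation. Testing against $x_i^3\hat x_i$ gives $K_{ii}=0$. For $i\ne j$, testing against $x_ix_j^2\hat x_i$ gives $K_{ij}=-2\int S_{ij}x_ix_j=K_{ji}$.

With $\mathbf u=x_i\hat x_j-x_j\hat x_i$, this implies $\int S(\mathbf u,\mathbf u)=3K_{ij}$. The energy condition then yields

$$|K_{ij}|\le\min\{I_i,\;I_j,\;(I_i+I_j)/3\}.$$

We have

$$\Delta W=\sum_jq_jI_j+(q_1+q_2)K_{12}-q_2K_{13}-q_1K_{23},$$

and we bound $|K_{13}|$ and $|K_{23}|$ by $I_3$. If $q_2\le0$, then $|K_{12}|\le I_2$ gives

$$\Delta W\le q_1I_1+(q_1+2q_2)I_2+(q_1-q_2+q_3)I_3\le q_1I .$$

If $q_2\ge0$, use $(q_1+q_2)|K_{12}|\le(q_1-q_2)I_2+\tfrac23q_2(I_1+I_2)$. This gives $\Delta W\le(q_1+\tfrac23q_2)(I_1+I_2)$. The discs of Theorem 2 approach the factor $(5/2)/(3/2)=5/3$. ∎

**The effect of radiation.** Only the stress term of Eq. (10) can change $m_g$ while the inertial mass distribution stays fixed. In a weak field, with $c$ restored, it is

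$$\Delta m_g=-\frac1{c^2r_0^2}\int\Big[\big(s^2-\tfrac32z^2\big)\bar S_{\varphi\varphi}-\tfrac32z^2\,\bar S_{ss}\Big]dV. \tag{13}$$

This is what general relativity gives in place of the correlation proposed in Ref. 1. Frequency, conductivity and permeability enter only through the mean total stress.

For example, $T_0\equiv1$ in Lemma 2 describes a horizontal ring of light, of energy $U$, held by radial strings. For it, $\Delta m_g=-(U/c^2)\,a^2/r_0^2$. Radiation can therefore lower $m_g$ at fixed inertial mass distribution, but only by a minute fraction of the mass $U/c^2$ that it carries.

As a check, take Takeuchi's vertical diamond, with half-width $L$, side tension $T$ and sides at angle $\alpha$ to the horizontal. Equation (13) gives the lift $2MTL^3\sin\alpha\tan\alpha/r_0^4$. Equation (17) of Ref. 11 has the same dependence with half this coefficient.

The Gauss–Bonnet theorem confirms our value. The plane of the frame has curvature $-M/r^3$, so the half-angles at its top and bottom differ by $ML^3\tan^2\alpha/r_0^4$. The lift is $2T\cos\alpha$ times this difference.

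**System-G.** Take $m_i=34.85$ kg, $r_0=6.37\times10^6$ m and a generous radius $a=1$ m. Theorem 3 gives

$$-1.6\times10^{-12}\ \text{kg}\;\le\;m_g-m_i\;\le\;2.6\times10^{-12}\ \text{kg}$$

for every current and frequency. Table 1 compares this with other changes of reading allowed by Eq. (6). All are far below even the smallest loss reported in Ref. 1.

| Source of change | Size (kg) |
| --- | --- |
| Largest deficit $m_i-m_g$ allowed by Theorem 3 | $1.6\times10^{-12}$ |
| Retaining 11.5 kW for one hour | $5\times10^{-10}$ |
| Raising the centre of mass by 1 m | $1.1\times10^{-5}$ |
| Largest inertial reaction, 1 cm motion, $\tau=10$ s | $7\times10^{-4}$ |
| Loss reported¹ at 50 A | 0.02 |
| Loss reported¹ at 130.01 A | 29.05 |
| Loss reported¹ at 300 A | 17.16 |

Table 1

The theorems apply to an enclosure together with its contents. They therefore also exclude the gravitational screening invoked in Ref. 1 for the reading at 130.01 A.

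A theorem cannot say what happened in a particular laboratory. If the readings were accurate, one of our hypotheses must have failed grossly. Forces through the current leads or stray magnetic fields would violate the hypothesis about the hook, and Ref. 1 describes no control for either.

## Conclusion

For test bodies obeying the dominant energy condition, Eqs. (1) and (12) give the optimal leading-order limits of $m_g/m_i$. They cover radiation of every frequency in every medium. The gravitational mass can be reduced below the Newtonian minimum, but near the Earth a body of radius 1 m can lose only about 4 parts in $10^{14}$. By Theorem 1, the mean weight cannot be cancelled or reversed, even by a device thousands of kilometres across.
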